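# The growth rate of the composition length of the Steinberg module

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Steinberg module of a finite classical group of $BN$-rank $r$ has composition length at most $4^{r+O(\sqrt r)}$ over every field. The constant $4$ is optimal: for $\mathrm{GU}_n(q)$ in characteristic $\ell$, the length is $2^{n+o(n)}$ whenever the $\ell$-part of $q+1$ is at least $n$. In that case we also compute the multiplicity of every simple module labelled by a partition with at most three parts.

## 1. Introduction

Let $\mathbf G$ be a connected reductive group over $\overline{\mathbb F}_p$ with Frobenius map $F$, and let $G=\mathbf G^F$. Let $\mathrm{St}_k$ be the Steinberg module of $G$ over a field $k$. It is simple in characteristic $0$ and $p$, so we assume that $k$ has prime characteristic $\ell\ne p$. Geck [G2] singled out the problem of bounding its composition length $\operatorname{len}(\mathrm{St}_k)$.

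### Previous results

* Geck [G2] determined the length for $\mathrm{GL}_n(q)$, and for classical groups at *linear* primes. In these cases $\mathrm{St}_k$ is multiplicity-free and its length grows subexponentially with the rank.
* For $\mathrm{GU}_n(q)$ with $\ell\mid q+1$ and $\ell>n$, Dudas and Malle [DM1, Theorem B] found composition factors of multiplicity $\binom{n-b}{b}$ for $b\le\lfloor n/3\rfloor+1$. The case $n=3$ is due to Okuyama and Waki [OW]. This gives a lower bound $(1.618\ldots)^{n+o(n)}$, that is, $(2.618\ldots)^{r+o(r)}$ in terms of the $BN$-rank $r$.
* Eteve [E1] and Zhu [Z] constructed generating families of projective modules from tilting sheaves, and Eteve deduced a conjecture of Dudas and Malle [DM2]. Eteve [E2] then proved that a fixed generic group with connected centre has only finitely many unipotent decomposition matrices as $q$ and $\ell$ vary. Thus $\operatorname{len}(\mathrm{St}_k)$ is bounded in terms of the rank. Applying [E1] to Bott–Samelson objects gives the explicit bound $\sum_{w\in W}2^{l(w)}=2^{O(r^2)}$.

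I know of no better general bounds in the literature.

### New results

Let $\pi(n)$ be the number of partitions of $n$. For a partition $\lambda$, put
$$a_j(\lambda)=\lambda_{j+1}-\lambda_{j+2}+\lambda_{j+3}-\cdots\qquad(j\ge0).$$

**Theorem A.** *The following hold for all $q$ and all $\ell$.*

1. *For $G=\mathrm{GU}_n(q)$,*
$$\operatorname{len}(\mathrm{St}_k)\le\sum_{\lambda\vdash n}\ \prod_{j\ge1}\binom{\lambda_j}{a_j(\lambda)}\le \pi(n)\,2^n .$$
2. *If $\mathbf G$ has connected centre and $G$ has type $B_n$, $C_n$, $D_n$ or ${}^2D_n$, then $\operatorname{len}(\mathrm{St}_k)\le c\cdot4^n$, where $c$ is the number of $F$-conjugacy classes of the Weyl group.*

**Theorem B.** *Let $G=\mathrm{GU}_n(q)$, and suppose that the $\ell$-part $(q+1)_\ell$ of $q+1$ is at least $n$. Then*
$$\operatorname{len}(\mathrm{St}_k)\ge 2^{\,n-O(n^{5/7}\log n)},$$
*with an absolute implied constant.*

Together these determine the growth rate in Geck's problem.

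**Corollary.** *For $r\ge9$, let $L(r)$ be the supremum of $\operatorname{len}(\mathrm{St}_k)$ over all fields $k$ and all $G=\mathbf G^F$ of $BN$-rank $r$ with $\mathbf G$ simple. Then*
$$4^{\,r-O(r^{5/7}\log r)}\le L(r)\le 4^{\,r+O(\sqrt r)}.$$
*In particular, $L(r)^{1/r}\to4$.*

We label the unipotent characters $\chi_\lambda$ of $\mathrm{GU}_n(q)$ so that $\chi_{(n)}$ is the Steinberg character. This is the transpose of the usual convention. The simple unipotent modules $S_\lambda$ are labelled accordingly, by unitriangularity.

**Theorem C.** *Let $G=\mathrm{GU}_n(q)$ with $(q+1)_\ell\ge n$. Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)\vdash n$, with zero parts allowed, and put $m=\lambda_1-\lambda_2+\lambda_3$. Then*
$$[\mathrm{St}_k:S_\lambda]=\binom{\lambda_1}{\max(m,\lambda_2)}\binom{\min(m,\lambda_2)}{\lambda_3}.$$

In particular, the Dudas–Malle multiplicity $\binom{n-b}{b}$ holds for all $b\le n/2$.

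We do not obtain an exact formula for the length at non-linear primes. We also do not claim that $4$ is optimal within the symplectic or orthogonal families.

The upper bound uses a case of the Eteve–Zhu positivity, which we reprove. We combine it with a divisibility property and with spanning families of small index. The lower bound is independent of this: a Plücker relation splits the Brauer character of $\mathrm{St}_k$ into pieces indexed by lattice walks.

Extending $k$ cannot decrease the length, and the unipotent decomposition matrix of $\mathrm{GU}_n(q)$ is unitriangular [G1]. Since the unipotent characters of $\mathrm{GU}_n(q)$ are rational-valued, its simple unipotent modules are defined over $\mathbb F_\ell$. We may therefore assume throughout that $k$ is finite and large enough.

## 2. Positive functionals on Brauer characters

In this section $\mathbf G$ has connected centre. Fix an $F$-stable Borel subgroup $\mathbf B=\mathbf T\mathbf U$ with $\mathbf T$ an $F$-stable maximal torus, and let $\mathbf B^-=\mathbf T\mathbf U^-$ be its opposite. Let $(W,S)$ be the Weyl group and put $N=l(w_0)$. A $kG$-module is *unipotent* if it lies in the sum of the blocks that contain unipotent characters.

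For $w\in W$, put
$$\Theta_w=(-1)^{l(w)}\sum_{\theta\in\operatorname{Irr}(\mathbf T_w^F)}R_{\mathbf T_w}^{\mathbf G}(\theta).$$
This virtual character is integer-valued and vanishes off the unipotent elements. For a $kG$-module $M$, let $\varphi_M(w)$ be the scalar product of $\Theta_w$ with the Brauer character of $M$. Then $\varphi_M$ is an $F$-class function on $W$, and it is additive in $M$. By [DL, §7],
$$\varphi_{\mathrm{St}_k}=1,\qquad\text{and}\qquad \varphi_M\ne0\ \text{ if } M\neq0. \tag{1}$$
The second assertion holds because the regular character is a linear combination of the $\Theta_w$.

Call $(\Sigma,I)$ an *admissible pair* if $I\subseteq S$, if $\Sigma=W_JW_{J'}$ for some $J,J'\subseteq S$, and if
$$W_I\Sigma=\Sigma=\Sigma F(W_I).$$
None of $I,J,J'$ is required to be $F$-stable. The *functional* of the pair is
$$X_{\Sigma,I}(\varphi)=\frac1{|W_I|}\sum_{w\in\Sigma}\varphi(w),$$
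and its *index* is $X_{\Sigma,I}(1)=|\Sigma|/|W_I|$.

**Proposition 2.1.** *If $(\Sigma,I)$ is admissible and $M$ is unipotent, then $X_{\Sigma,I}(\varphi_M)$ is a non-negative integer.*

Say that a family of admissible pairs is *separating* if no nonzero $F$-class function is annihilated by all of its functionals.

**Corollary 2.2.** *The length of $\mathrm{St}_k$ is at most the sum of the indices of any separating family.*

*Proof.* Let $X$ be the sum of the functionals. By (1) and Proposition 2.1, $X(\varphi_M)\ge1$ for every composition factor $M$ of $\mathrm{St}_k$. Summing over a composition series gives $\operatorname{len}(\mathrm{St}_k)\le X(1)$. ∎

We prove Proposition 2.1 in the next three subsections.

### 2.1. Integrality

The partition used here is in the spirit of the pieces of Bédard and Lusztig; see [L].

Work in $W\rtimes\langle F\rangle$. The set $\Sigma F$ is stable under left and right multiplication by $W_I$. For $v\in\Sigma F$, let
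$$K(v)=\bigcap_{i\in\mathbb Z}v^iW_Iv^{-i}.$$
This is the largest subgroup of $W_I$ normalised by $v$. It is parabolic, being an intersection of parabolic subgroups. We have $K(uv)=K(v)$ for $u\in K(v)$. Hence the cosets $K(v)v$ partition $\Sigma F$, and $W_I$ permutes them by conjugation.

The stabiliser of $K(v)v$ in $W_I$ is $K(v)$. Indeed, if $x\in W_I$ and $xvx^{-1}\in K(v)v$, then $v$ normalises $\langle x,K(v)\rangle\subseteq W_I$, so $x\in K(v)$.

It follows that $|W_I|^{-1}\sum_{w\in\Sigma}\Theta_w$ is a sum, over the orbits, of terms
$$\frac1{|K|}\sum_{u\in K}\Theta_{uw},\qquad K=K(wF).$$
The coset $KwF$ corresponds to an $F$-stable Levi subgroup $\mathbf L$, which has connected centre. By [DL, 10.7] and transitivity of induction, the displayed term is $\pm R_{\mathbf L}^{\mathbf G}(\Gamma_{\mathbf L})$, where $\Gamma_{\mathbf L}$ is the Gelfand–Graev character.

Thus $|W_I|^{-1}\sum_{w\in\Sigma}\Theta_w$ is a virtual character. It vanishes on $\ell$-singular elements, so by Brauer's theorem it is an integral combination of projective characters. Hence $X_{\Sigma,I}(\varphi_M)\in\mathbb Z$.

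### 2.2. A vanishing lemma

For $n_1,\dots,n_m\in N_{\mathbf G}(\mathbf T)$, put
$$Y(n_1,\dots,n_m)=\{(g_1\mathbf U,\dots,g_m\mathbf U): g_i^{-1}g_{i+1}\in\mathbf Un_i\mathbf U\text{ for }1\le i\le m\},$$
where $g_{m+1}=F(g_1)$. For a lift $\dot w$ of $w$, the variety $Y(\dot w)$ is the usual $\mathbf T^{wF}$-cover of the Deligne–Lusztig variety $X(w)$. Up to isomorphism it does not depend on the lift.

The following lemma is known. We include a proof because we need it for every $q$.

**Lemma 2.3.** *For $i<l(w)$ we have $H^i_c(Y(\dot w),k)=0$ and $H^i_c(X(w),k)=0$.*

*Proof.* The second assertion follows from the first by taking derived $\mathbf T^{wF}$-invariants. We prove the first by induction on $l(w)$.

If $w$ has minimal length in its $F$-class, then $X(w)$ is affine [BR2, H2]. So $Y(\dot w)$ is smooth and affine of dimension $l(w)$, and Artin vanishing applies.

Two operations preserve the cohomology of $Y(n_1,\dots,n_m)$, as in [DL, 1.6]. One replaces the sequence by $(n_2,\dots,n_m,F(n_1))$. The other multiplies two adjacent terms whose lengths add. By the reduction theorem for twisted conjugacy classes [GKP, H1], we may therefore assume that $w=sxF(s)$, with $s\in S$ and $l(w)=l(x)+2$. We may then replace $Y(\dot w)$ by $Z=Y(\dot s,\dot s^{-1},\dot x)$.

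For a point of $Z$, both $g_1\mathbf U$ and $g_3\mathbf U$ lie on the affine line
$$\{g_2u_s(y)\dot s^{-1}\mathbf U:y\in\mathbb A^1\},$$
where $u_s$ parametrises the simple root subgroup. The difference of their coordinates is a well-defined morphism $z:Z\to\mathbb A^1$.

The fibre over $0$ is an affine line bundle over $Y(\dot x)$. Its $H_c^i$ therefore vanishes for $i<l(x)+2$.

For $z\ne0$, forgetting $g_2\mathbf U$ identifies the fibre with $Y(t(z)\dot s\dot x)$, for a morphism $t:\mathbb G_m\to\mathbf T$. This family becomes trivial after pullback along a Lang covering of $\mathbf T$. So the sheaves $R^iz_!k$ are local systems on $\mathbb G_m$, and by induction they vanish for $i<l(x)+1$. A local system on $\mathbb G_m$ has no $H_c^0$. Hence $H^i_c(z^{-1}(\mathbb G_m),k)=0$ for $i<l(x)+2$ as well. ∎

### 2.3. Positivity

We now show that $\sum_{w\in\Sigma}\varphi_M(w)\ge0$. This can also be deduced from [E1, Z]. The argument below is an analogue of the exactness of the Harish-Chandra transform followed by the Radon transform [BFO, CY]. All functors are derived, and Tate twists are omitted.

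**Step 1: the Radon transform.** Let $\alpha:\mathbf G\to\mathbf U\backslash\mathbf G$ and $\beta:\mathbf G\to\mathbf U^-\backslash\mathbf G$ be the projections. Let $j_w$ and $j_w^-$ be the inclusions of the strata $\mathbf U\backslash\mathbf Bw\mathbf B$ and $\mathbf U^-\backslash\mathbf B^-w\mathbf B$. Put
$$\Delta_w=j_{w!}k[l(w)],\qquad \nabla_w=j^-_{w*}k[N-l(w)].$$
Let $\mathcal D$ and $\mathcal D^-$ be the triangulated categories generated by the $\Delta_w$ and by the $\nabla_w$, respectively. They consist of the bounded constructible complexes whose cohomology sheaves, on each stratum, are successive extensions of constant sheaves. We normalise the perverse t-structures so that pullback from the flag varieties is t-exact.

The functor $\mathcal R=\beta_*\alpha^*[N]$ has left adjoint $\alpha_!\beta^*[N]$. The maps $\alpha$ and $\beta$ are base changes, along $\mathbf T$-torsors, of the maps
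$$\mathbf B\backslash\mathbf G\longleftarrow\mathbf T\backslash\mathbf G\longrightarrow\mathbf B^-\backslash\mathbf G .$$
The corresponding functors between flag varieties are the classical Radon transforms. They are inverse equivalences on Bruhat-constructible complexes, and the $*$-transform takes standard objects to costandard objects. See [BBM, §2.2] and, for modular coefficients, [AR, §2.3].

By base change, $\mathcal R\Delta_w\cong\nabla_w$, and the unit and counit are isomorphisms on our generators. Hence $\mathcal R:\mathcal D\to\mathcal D^-$ is an equivalence.

**Step 2: a complex attached to $M$.** The Lang map $\mathcal L(g)=g^{-1}F(g)$ is a $G$-torsor over $\mathbf G$. Let $\mathcal M$ be the local system associated with $M$, and put $\mathcal A=\alpha_!\mathcal M[2N]$.

The complex $\mathcal A$ is equivariant for the action $g\mapsto bgF(b)^{-1}$ of $\mathbf B$, which is transitive on each stratum. The stabiliser of $\mathbf U\dot w$ is $\mathbf T^{wF}\ltimes\mathbf U_w$, where $\mathbf U_w$ is connected unipotent of dimension $N-l(w)$. Up to universal homeomorphism, $\mathcal L^{-1}(\mathbf U\dot w)/\mathbf U_w$ is $Y(\dot w)$. Therefore
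$$\mathcal A_{\mathbf U\dot w}\cong R\Gamma\bigl(G,\,R\Gamma_c(Y(\dot w),k)\otimes M\bigr)[2l(w)].$$
This has three consequences.

* By Lemma 2.3, the stalk lies in degrees $\ge-l(w)$.
* Since $R\Gamma_c(Y(\dot w),k)$ is a perfect complex of $kG$-modules, the stalk has Euler characteristic $(-1)^{l(w)}\varphi_M(w)$.
* The monodromy on the stratum is given by the action of $\mathbf T^{wF}$. The summands of $R\Gamma_c(Y(\dot w),k)$ belonging to nontrivial $\ell'$-characters of $\mathbf T^{wF}$ lie in non-unipotent blocks [BR1, Théorème 9.3]. So the monodromy factors through an $\ell$-group, and $\mathcal A\in\mathcal D$.

Thus $\mathcal A$ is a successive extension of objects $\Delta_w[-i]$ with $i\ge0$, and its class in the Grothendieck group is $\sum_w\varphi_M(w)[\Delta_w]$.

**Step 3: $\operatorname{Hom}(\mathcal A,\Delta_w[i])=0$ for $i<0$.** Let $\varpi:\mathbf G\to\mathbf G/\mathbf B$ be the projection and $\iota:X(w)\to\mathbf G/\mathbf B$ the inclusion. Adjunction and descent along $\mathcal L$ give
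$$R\operatorname{Hom}(\mathcal A,\Delta_w)=R\operatorname{Hom}(\mathcal M,\alpha^*\Delta_w)=R\Gamma\bigl(G,\,R\Gamma(\mathbf G,\varpi^*\iota_!k)\otimes M^*\bigr)[l(w)].$$
The map $\varpi$ is locally trivial and $\mathbf G/\mathbf B$ is proper. Hence
$$R\Gamma(\mathbf G,\varpi^*\iota_!k)=R\Gamma_c(X(w),\iota^*\varpi_*k).$$
The cohomology sheaves of $\varpi_*k$ are constant and lie in non-negative degrees. By Lemma 2.3, this complex lies in degrees $\ge l(w)$, which proves the claim.

**Step 4: $\mathcal R\mathcal A$ is perverse.** By Steps 1 and 2, it is a successive extension of objects $\nabla_w[-i]$ with $i\ge0$. So it lies in ${}^pD^{\ge0}$.

By Steps 1 and 3,
$$\operatorname{Hom}\bigl((j_w^{-})^*\mathcal R\mathcal A,\;k[N-l(w)+i]\bigr)=0\qquad(i<0).$$
Suppose that the top nonzero cohomology sheaf of $(j_w^{-})^*\mathcal R\mathcal A$ lies in degree $e$. This sheaf has the constant sheaf $k$ as a quotient, which gives a nonzero map to $k[-e]$. Hence $e\le-(N-l(w))$. So $\mathcal R\mathcal A$ also lies in ${}^pD^{\le0}$.

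**Step 5: summing over $\Sigma$.** The category $\mathcal D^-$ is also generated by the simple perverse sheaves $\mathrm{IC}_x$, $x\in W$, pulled back from $\mathbf B^-\backslash\mathbf G$. By Step 4, the class $\sum_w\varphi_M(w)[\nabla_w]$ is a non-negative combination of the classes $[\mathrm{IC}_x]$.

Write $[\mathrm{IC}_x]=\sum_{w\ge x}m_{x,w}[\nabla_w]$, where $m_{x,x}=1$. It suffices to show that $\sum_{w\in\Sigma}m_{x,w}\ge0$ for every $x$.

The set $\Sigma=W_JW_{J'}$ is a lower ideal for the Bruhat order. So the sum is $0$ if $x\notin\Sigma$, and it is $1$ if $x$ is the longest element of $\Sigma$.

Any other $x\in\Sigma$ satisfies $sx>x$ for some $s\in J$, or $xs>x$ for some $s\in J'$. In the first case, the pullback of $\mathrm{IC}_x$ to $\mathbf G$ is left equivariant for the minimal parabolic subgroup $\mathbf B^-\cup\mathbf B^-s\mathbf B^-$. Its $!$-restrictions to the strata of $w$ and $sw$ then have stalks of the same Euler characteristic, so $m_{x,sw}=-m_{x,w}$. Since $s\Sigma=\Sigma$, the sum vanishes. The second case is symmetric.

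This completes the proof of Proposition 2.1. ∎

## 3. Proof of Theorem A

Write $\mathsf p_\mu,e_m,h_m,s_\lambda$ for the usual symmetric functions [M]. For a square matrix $Q$, let $f(Q)$ be the value of $f$ at the eigenvalues of $Q$. We write $[t^a]$ for coefficient extraction. For a class function $\psi$ on $\mathfrak S_n$, put $\operatorname{ch}\psi=\frac1{n!}\sum_v\psi(v)\mathsf p_v$, where $\mathsf p_v$ is indexed by the cycle type of $v$.

We use the following form of MacMahon's master theorem. Let $C$ be a square matrix indexed by a finite set of colours, and let $\tau=\operatorname{diag}(\tau_e)$. Let $c$ be a colouring of $\{1,\dots,n\}$ that uses the colour $e$ exactly $b_e$ times. Then
$$[\tau^b]\,(\operatorname{ch}\psi)(\tau C)=\frac1{\prod_e b_e!}\sum_{v\in\mathfrak S_n}\psi(v)\prod_iC_{c(i),c(vi)}. \tag{2}$$
To see this, expand $\mathsf p_v(\tau C)$ as a sum over all colourings. The $n!/\prod b_e!$ colourings with content $b$ are conjugate under $\mathfrak S_n$, so they contribute equally after summing over $v$.

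### 3.1. Unitary groups

Here $W=\mathfrak S_n$, and $F$ acts as conjugation by $w_0$. For an $F$-class function $\varphi$, define the symmetric function
$$f_\varphi=\operatorname{ch}\bigl(v\mapsto\varphi(vw_0)\bigr).$$

Let $a=(a_0,\dots,a_{n-1})$ be non-negative integers with $a_0+2\sum_{j\ge1}a_j=n$, and set $a_j=0$ for $j\geq n$. Divide $\{1,\dots,n\}$ into consecutive, possibly empty, intervals $E_{1-n},\dots,E_{n-1}$ with $|E_e|=a_{|e|}$. Then $w_0E_e=E_{-e}$.

Let $W_I$ be the stabiliser of all the $E_e$. Group the indices $e$ into the pairs
$$P_1=\{0,1\},\quad P_2=\{-1,-2\},\quad P_3=\{2,3\},\quad P_4=\{-3,-4\},\ \dots$$
Let $W_J$ be the stabiliser of all the intervals $\bigcup_{e\in P_j}E_e$. Then $(W_J,I)$ is admissible, with $J'=\varnothing$. Call its functional $X_a$. Its index is
$$\prod_{j\ge1}\binom{a_{j-1}+a_j}{a_j}. \tag{3}$$

Let $Q$ be the $n\times n$ matrix whose only nonzero entries are
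$$Q_{11}=t_0,\qquad Q_{j,j+1}=t_j,\qquad Q_{j+1,j}=1\qquad(1\le j<n).$$

**Lemma 3.1.** *We have $X_a(\varphi)=[t^a]\,f_\varphi(Q)$.*

*Proof.* Colour the points of $E_e$ by $e$. Regard $e$ as an arrow from the pair containing $e$ to the pair containing $-e$. The arrow $0$ is a loop at $P_1$, and the arrows $\pm j$ join $P_j$ and $P_{j+1}$ in opposite directions.

Let $C_{e,e'}=1$ if the target of $e$ is the source of $e'$, and $C_{e,e'}=0$ otherwise. Then $v\mapsto\prod_iC_{c(i),c(vi)}$ is the indicator function of $W_Jw_0$. Counting closed walks gives $\operatorname{tr}(\tau C)^m=\operatorname{tr}Q^m$ for $m\ge1$, where $t_0=\tau_0$ and $t_j=\tau_j\tau_{-j}$. Now apply (2). ∎

Give the monomial $t^a$ the *weight* $(a_0+a_1,a_1+a_2,\dots)$. The weight determines $a$. Order monomials lexicographically by weight.

Expanding the determinant shows that $\pm e_m(Q)$ is the sum, over matchings that cover $m$ vertices, of the product of their edge variables. The graph is the path on $1,\dots,n$, together with a loop that covers the vertex $1$. The weight of each term is the indicator vector of the covered vertices. Exactly one matching covers $\{1,\dots,m\}$, so $e_m(Q)$ has leading weight $(1^m)$. Consequently,
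$$e_{\lambda'}(Q)\ \text{ and }\ s_\lambda(Q)\ \text{ have leading term }\pm t^{a(\lambda)},\text{ of weight }\lambda. \tag{4}$$
For $s_\lambda$, we use that $s_\lambda-e_{\lambda'}$ is a combination of the $e_{\mu'}$ with $\mu<\lambda$.

By (4), if $f\ne0$ is homogeneous of degree $n$, then the leading monomial of $f(Q)$ is one of the $t^{a(\lambda)}$. Hence the pairs attached to $a(\lambda)$, for $\lambda\vdash n$, form a separating family. Since $a_{j-1}(\lambda)+a_j(\lambda)=\lambda_j$, Corollary 2.2 and (3) prove Theorem A(1).

### 3.2. Types $B_n$ and $C_n$

Write a signed permutation as $w(i)=\varepsilon_i\bar w(i)$, where $\bar w\in\mathfrak S_n$. The simple reflections are the adjacent transpositions and the sign change $\gamma$ at $1$.

Let $a=(a_1,\dots,a_{2n})$ be non-negative integers with sum $n$. Divide $\{1,\dots,n\}$ into consecutive intervals $E_e$ of sizes $a_e$, and let $c$ be the resulting colouring. Put
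$$W_I=\prod_e\mathfrak S(E_e),\qquad W_J=B(E_1)\times\mathfrak S(E_2\cup E_3)\times\mathfrak S(E_4\cup E_5)\times\cdots,$$
$$W_{J'}=\mathfrak S(E_1\cup E_2)\times\mathfrak S(E_3\cup E_4)\times\cdots,$$
where $B(E_1)$ is the group of signed permutations of $E_1$. With $\Sigma_a=W_JW_{J'}$, the pair $(\Sigma_a,I)$ is admissible. Since $W_J\cap W_{J'}=W_I$, its index is
$$[W_J:W_I]\,[W_{J'}:W_I]\le2^n\cdot2^n.$$

**Lemma 3.2.** *These pairs form a separating family.*

*Proof.* Regard the colour $e$ as the edge $\{e-1,e\}$ of the path on $0,1,\dots,2n$. We claim that $w\in\Sigma_a$ if and only if the following hold for every $i$:

* the odd endpoint of $c(i)$ is adjacent to the even endpoint of $c(\bar wi)$;
* $\varepsilon_i=+$ unless $c(\bar wi)=1$.

If $w=uv$ with $u\in W_J$ and $v\in W_{J'}$, then the edge $c(vi)$ joins these two endpoints, and the sign condition is clear.

Conversely, let $c'(i)$ be the edge joining the two endpoints. The multisets of edges given by $c$ and $c'$ have the same degree at each vertex. Since the graph is a path, they are equal. Also, $c(i)$ and $c'(i)$ have the same odd endpoint. Hence $c'=c\circ v$ for some $v\in W_{J'}$, and then $wv^{-1}\in W_J$. This proves the claim.

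Let $C^+$ be the $0/1$ matrix of the adjacency condition. Let $C^-$ be obtained from $C^+$ by replacing every column except the first by zero. The indicator function of $\Sigma_a$ is then $\prod_iC^{\varepsilon_i}_{c(i),c(\bar wi)}$. Put $\tau=\operatorname{diag}(t_1,\dots,t_{2n})$ and
$$A=\tau(C^++C^-),\qquad B=\tau(C^+-C^-),\qquad P_m^\pm=\tfrac12(\operatorname{tr}A^m\pm\operatorname{tr}B^m).$$
Repeating the proof of (2), and summing over the signs along each cycle, gives
$$X_{\Sigma_a,I}(\varphi)=[t^a]\ \frac1{n!}\sum_{v\in\mathfrak S_n}\sum_\eta\varphi(v,\eta)\prod_{z\text{ a cycle of }v}P_{|z|}^{\eta(z)} .$$
Here $\eta$ assigns a sign to each cycle of $v$, and $\varphi(v,\eta)$ is the value of $\varphi$ on that signed cycle type.

Distinct conjugacy classes give distinct monomials in the $P_m^\pm$. It therefore suffices to prove that the $2n$ polynomials $P_m^\pm$, $1\le m\le n$, are algebraically independent. Equivalently, we may prove this for the polynomials $e_m(A)$ and $e_m(B)$.

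The trace of $A^m$ counts closed walks of length $2m$ on the path that start at an even vertex. A step along $e$ from its even to its odd endpoint has weight $y_e$, where $y=(2t_1,t_2,t_3,\dots)$, and the reverse step has weight $1$. Let $Q'$ be this weighted adjacency matrix of the path. Then $\operatorname{tr}Q'^{\,2m}=2\operatorname{tr}A^m$, and odd powers of $Q'$ have trace zero. Thus $\det(1-x^2A)=\det(1-xQ')$.

It follows that $e_m(A)$ is the sum of $\prod y_e$ over all matchings with $m$ edges. The same holds for $B$, with $y=(0,t_2,t_3,\dots)$. In the lexicographic order with $t_1>t_2>\cdots$, the leading monomials of $e_m(A)$ and $e_m(B)$ are
$$t_1t_3\cdots t_{2m-1}\qquad\text{and}\qquad t_2t_4\cdots t_{2m}.$$
These $2n$ monomials are multiplicatively independent, which proves algebraic independence. ∎

Any separating family contains a separating subfamily whose size is the number of $F$-classes. Corollary 2.2 now proves Theorem A(2) in types $B_n$ and $C_n$.

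### 3.3. Types $D_n$ and ${}^2D_n$

Keep the notation of §3.2, and let $W'$ be the subgroup of type $D_n$. The map $F$ acts on $W'$ as conjugation by $\gamma^\delta$, where $\delta\in\{0,1\}$. We regard $F$-class functions as $W'$-invariant functions on the coset $W'\gamma^\delta$.

If $\Sigma_a\cap W'\gamma^\delta$ is nonempty, then it equals $\Sigma_a'\gamma^\delta$, where
$$\Sigma_a'=(W_J\cap W')\,F(W_{J'}).$$
Both factors are standard parabolic subgroups of $W'$. The pair $(\Sigma'_a,I)$ is admissible and has index at most $4^n$.

Suppose that $\varphi$ is annihilated by all these pairs and is invariant under conjugation by $\gamma$. Lemma 3.2, applied to the extension of $\varphi$ by zero, gives $\varphi=0$.

For $\delta=1$, this invariance is automatic, because each element of $W'\gamma$ centralises itself. So the family is separating.

For $\delta=0$, add the pairs $(W_K,K)$ with $W_K\subseteq\mathfrak S_n$, which have index $1$. Then close the family under conjugation by $\gamma$. If the enlarged family annihilates $\varphi$, it also annihilates $\varphi+\varphi^\gamma$, so $\varphi^\gamma=-\varphi$. Hence $\varphi$ is supported on the classes of type $B_n$ that split in $W'$. These classes have only positive cycles, so every $W'$-class inside them meets $\mathfrak S_n$ or $\gamma\mathfrak S_n\gamma$.

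The sum of $\varphi$ over each Young subgroup is zero. Since the Young permutation characters span the class functions, $\varphi$ vanishes on $\mathfrak S_n$, and likewise on $\gamma\mathfrak S_n\gamma$. Thus $\varphi=0$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Let $G=\mathrm{GU}_n(q)$ with $(q+1)_\ell\ge n$.

### 4.1. A supply of Brauer characters

For $\mu\vdash n$, choose $w$ such that $ww_0$ has cycle type $\mu$. Then $|\mathbf T_w^F|=\prod_i(q^{\mu_i}-(-1)^{\mu_i})$. Define a linear map $\rho$ on symmetric functions of degree $n$ by
$$\rho(\mathsf p_\mu)=(-1)^{l(w)}R_{\mathbf T_w}^{\mathbf G}(1).$$
By [LS], $\rho(s_\lambda)=\pm\chi_\lambda$, and $\rho(h_n)$ is the Steinberg character.

The degree formula for Deligne–Lusztig characters gives
$$\rho(f)(1)=|G|_{p'}\,q^{-n}f(1,y,y^2,\dots),\qquad y=-1/q.$$
Put $\nu(\lambda)=\sum_i(i-1)\lambda_i$. Then $s_\lambda(1,y,y^2,\dots)=y^{\nu(\lambda)}/\prod(1-y^{h})$, where the product is over the hook lengths $h$ of $\lambda$ [M, I.3, Example 2]. Hence
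$$\chi_\lambda=\rho(\sigma_\lambda),\qquad\text{where }\sigma_\lambda=(-1)^{\nu(\lambda)}s_\lambda .$$

**Lemma 4.1.** *Let $f=\sigma_{\mu^1}\cdots\sigma_{\mu^m}$ have degree $n$. Then the restriction of $\rho(f)$ to the $\ell$-regular elements is the Brauer character of a nonzero unipotent module.*

*Proof.* We may assume that all the $\mu^i$ are nonempty, so $m\le n$. Choose distinct characters $\theta_1,\dots,\theta_m$ of $\ell$-power order of the cyclic group $\mathrm{GU}_1(q)$. Let $\mathbf L$ be a Levi subgroup with $\mathbf L^F=\prod_i\mathrm{GU}_{|\mu^i|}(q)$. By [LS],
$$\varepsilon_{\mathbf G}\varepsilon_{\mathbf L}R_{\mathbf L}^{\mathbf G}\Bigl(\bigotimes_i(\theta_i\circ\det)\,\chi_{\mu^i}\Bigr)$$
is an irreducible character, where $\varepsilon$ denotes $(-1)^{\mathbb F_q\text{-rank}}$.

Expand it in Deligne–Lusztig characters. If $\theta$ has $\ell$-power order, the character formula shows that $R_{\mathbf T}^{\mathbf G}(\theta)$ and $R_{\mathbf T}^{\mathbf G}(1)$ agree on $\ell$-regular elements. So this irreducible character agrees there with $\rho(f)$. ∎

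### 4.2. A branching identity

Let $\delta_j=(j,j-1,\dots,1)$, with $\delta_0=\delta_{-1}=\varnothing$. Put
$$x_j=\sigma_{\delta_j},\qquad u_{m,j}=\sigma_{(m,\delta_j)}\quad(m\ge j).$$
Thus $x_0=x_{-1}=1$ and $u_{m,0}=u_{m,-1}=h_m$.

**Lemma 4.2.** *For $j\ge0$ and $m\ge j+2$,*
$$x_j\,u_{m,j}=x_{j+1}\,u_{m-1,j-1}+x_{j-1}\,u_{m-1,j+1}. \tag{5}$$

*Proof.* Consider the matrix whose row $b\ge0$ is $(h_b,h_{b-1},h_{b-2},\dots)$. Let $[b_1,\dots,b_r]$ be its minor on the indicated rows and the first $r$ columns. For $b_1>\dots>b_r$, the Jacobi–Trudi formula identifies this minor with $(-1)^{\binom r2}s_\lambda$, where $\lambda_i=b_i-r+i$.

Apply the three-term Plücker relation
$$[a,b,D]\,[c,D]-[a,c,D]\,[b,D]+[b,c,D]\,[a,D]=0$$
with $a=m+j$, $b=2j+1$, $c=0$ and $D=(2j-1,2j-3,\dots,1)$. Sorting the rows contributes the same sign to each term. We obtain
$$s_{\delta_j}s_{(m,\delta_j)}=s_{\delta_{j+1}}s_{(m-1,\delta_{j-1})}-s_{\delta_{j-1}}s_{(m-1,\delta_{j+1})}.$$
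Put $\nu_j=\nu(\delta_j)=\binom{j+1}3$. Then $\nu((m,\delta_j))=\nu_{j+1}$. Passing from $s$ to $\sigma$ multiplies the first two products by $(-1)^{\nu_j+\nu_{j+1}}$ and the third by $(-1)^{\nu_{j-1}+\nu_{j+2}}$. These exponents differ by $2j+1$, which gives (5). ∎

### 4.3. Counting walks

A *state* is a triple $(j,c,m)$, where $c=(c_1,c_2,\dots)$ is a finitely supported sequence of non-negative integers. We call $j$ its *level*. Its *value* is $u_{m,j}\prod_ix_i^{c_i}$. The initial state is $(0,0,n)$, with value $h_n$.

Let $\epsilon_i$ be the $i$-th unit vector, with $\epsilon_0=\epsilon_{-1}=0$. There are two steps:
$$\text{down: }\ (j,c,m)\mapsto(\max(j-1,0),\ c-\epsilon_j+\epsilon_{j+1},\ m-1),$$
$$\text{up: }\ (j,c,m)\mapsto(j+1,\ c-\epsilon_j+\epsilon_{j-1},\ m-1).$$
Both steps are *legal* if $m\ge j+2$ and either $j=0$ or $c_j\ge1$. In that case, by (5), the value of the state is the sum of the values of its two successors.

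Expand $h_n$ in this way for $T$ rounds, leaving a term unchanged when no step is legal. Every resulting term satisfies the hypothesis of Lemma 4.1. Therefore, for every $T$,
$$\operatorname{len}(\mathrm{St}_k)\ \ge\ \#\{\text{legal walks with }T\text{ steps from the initial state}\}. \tag{6}$$

Put $d=\lfloor n^{1/7}\rfloor$. We may assume that $d\ge2$. The walks constructed below stay at levels at most $d-1$ and have at most $n-d-1$ steps. So the condition $m\ge j+2$ always holds.

Consider a walk from level $0$ to level $0$ that makes $b_j$ down steps from level $j$. It makes $b_{j+1}$ up steps from level $j$. Hence it changes $c_j$ by
$$b_{j-1}-b_j-b_{j+1}+b_{j+2}\qquad(j\ge1). \tag{7}$$

**An initial segment.** For $i\ge1$, let $V_i$ be the walk that goes straight up from level $0$ to level $i$ and straight down again. By (7), it changes $c$ by $\epsilon_{i+1}-\epsilon_{i-1}-\epsilon_1$. It leaves each of the levels $1,\dots,i$ at most twice.

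Let $H_0$ be the empty walk, and let $H_1$ be a single down step at level $0$. For $i\ge1$, let $H_{i+1}$ be the concatenation of $H_{i-1}$, $H_1$ and $V_i$, in this order. By induction, $H_j$ has $j(j+1)/2$ steps, changes $c$ by $\epsilon_j$, and is legal whenever $c_1,\dots,c_{j-1}\ge2$ at its start.

For $j=1,\dots,d-1$ in turn, perform $H_j$ exactly $2d^2$ times. This is a legal walk with at most $d^5/3$ steps. It ends at level $0$ with
$$c_1=\dots=c_{d-1}=2d^2 .$$

**Blocks.** A *block* is a walk from level $0$ to level $0$ with $b_j=d\max(d-j,0)$ for all $j\ge0$. For $0\le j<d$, it makes
$$n_j=b_j+b_{j+1}=d(2d-2j-1)\le2d^2$$
steps from level $j$. It has $\sum_jn_j=d^3$ steps in total.

The sequence $(b_j)$ is convex, so (7) is non-negative. Hence every block is legal if $c_1,\dots,c_{d-1}\ge2d^2$ at its start, and these inequalities hold again at its end.

We count blocks level by level. At level $0$, interleave the $b_0$ down steps with $b_1$ excursions. At each level $1\le j<d$, distribute the $b_{j+1}$ excursions above level $j$ among the $b_j$ visits to level $j$ from below. The number of blocks is therefore
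$$\binom{n_0}{b_1}\prod_{j=1}^{d-1}\binom{n_j-1}{b_{j+1}}\ \ge\ 2^{-d}\prod_{j=0}^{d-1}\binom{n_j}{b_j}.$$
Let $\mathsf H$ be the binary entropy function. We use the standard inequalities $\binom ab\ge2^{a\mathsf H(b/a)}/(a+1)$ and $\mathsf H(x)\ge4x(1-x)$. Since $b_j-b_{j+1}=d$, they give
$$\binom{n_j}{b_j}\ge\frac{2^{\,n_j-d^2/n_j}}{2d^2+1}.$$
Moreover, $\sum_jd^2/n_j=d\sum_{i=1}^d\frac1{2i-1}=O(d\log d)$. So there are at least $2^{d^3-O(d\log d)}$ blocks.

Follow the initial segment by $\lfloor(n-d^5)/d^3\rfloor$ arbitrary blocks. The total number of steps is at most $n-2d^5/3\le n-d-1$. By (6),
$$\log_2\operatorname{len}(\mathrm{St}_k)\ \ge\ n-d^5-d^3-O\Bigl(\frac{n\log d}{d^2}\Bigr)=n-O(n^{5/7}\log n).$$
This proves Theorem B. ∎

### 4.4. Proof of the Corollary

For $r\ge9$, the group $G$ is of classical type. Suppose first that $\mathbf G$ is adjoint. In split type $A_r$, the length is at most $\pi(r+1)$ by [G2]. In the other types, Theorem A gives the bound $4^{r+O(\sqrt r)}$, because the numbers of partitions and bipartitions of $n$ are $e^{O(\sqrt n)}$.

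For general simple $\mathbf G$, the Steinberg module is the pullback of that of $\mathbf G_{\rm ad}^F$. The image of $G$ in $\mathbf G_{\rm ad}^F$ is a normal subgroup of index $O(r)$. By Clifford theory, restriction multiplies the length by at most this index. This proves the upper bound.

For the lower bound, apply Theorem B to $\mathrm{PGU}_{2r}(q)$. For any $\ell$, a suitable $q$ exists by Dirichlet's theorem. ∎

## 5. Proof of Theorem C

Keep the hypotheses of §4. For a unipotent module $M$, write $f_M=f_{\varphi_M}$, in the notation of §3.1. By Proposition 2.1 and Lemma 3.1,
$$f_M(Q)\text{ has non-negative integer coefficients.} \tag{8}$$
If the Brauer character of $M$ is the restriction of $\rho(f)$, then $f_M=f$, by the orthogonality relations for Deligne–Lusztig characters.

By (4) and (8), the reduction of $\chi_\lambda$ has exactly one composition factor $M$ for which $f_M(Q)$ has leading monomial $t^{a(\lambda)}$. This factor occurs once, its leading coefficient is $1$, and all other factors have smaller leading monomials. There are exactly $\pi(n)$ simple unipotent modules [G1]. So these factors exhaust them, and this is the unitriangular labelling $S_\lambda$. Write $f_\lambda=f_{S_\lambda}$.

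Let $\bar f$ be obtained from $f(Q)$ by setting $t_j=0$ for $j\ge3$. (If $n<3$, enlarge $Q$ to size $3$; the proof of Lemma 3.1 is unchanged.) The specialised matrix has at most three nonzero eigenvalues. If $\lambda$ has more than three parts, then $\bar\sigma_\lambda=0$, and so $\bar f_\lambda=0$ by (8).

Put $s=t_1+t_2$. The specialised matrix satisfies
$$\det(1-xQ)=1-t_0x-sx^2+t_0t_2x^3 .$$
Hence every $\bar f$ is a polynomial in $t_0$, $s$ and $t_0t_2$. Also,
$$\bar\sigma_{(1)}=t_0,\qquad\bar\sigma_{(1,1)}=s,\qquad\bar\sigma_{(2,1)}=t_0t_1,\qquad\bar\sigma_{(1,1,1)}=t_0t_2 .$$

Let $\lambda$ have at most three parts, and put $m=\lambda_1-\lambda_2+\lambda_3$. We claim that
$$\bar f_\lambda=\begin{cases}t_0^m\,t_1^{\lambda_2-\lambda_3}\,t_2^{\lambda_3}&\text{if }m\ge\lambda_2,\\[2pt] t_0^m\,t_1^{\lambda_1-\lambda_2}\,t_2^{\lambda_3}\,s^{\lambda_2-m}&\text{if }m<\lambda_2.\end{cases} \tag{9}$$
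The right-hand side is $\bar g$, where in the two cases
$$g=\sigma_{(1)}^{m-\lambda_2}\sigma_{(2,1)}^{\lambda_2-\lambda_3}\sigma_{(1,1,1)}^{\lambda_3}\qquad\text{and}\qquad g=\sigma_{(1,1)}^{\lambda_2-m}\sigma_{(2,1)}^{\lambda_1-\lambda_2}\sigma_{(1,1,1)}^{\lambda_3},$$
respectively. By Lemma 4.1, $g$ is a non-negative integral combination of the $f_\mu$. The leading term of $g(Q)$ is $t^{a(\lambda)}$, so $f_\lambda$ occurs. By (8), we have $0\le\bar f_\lambda\le\bar g$ coefficientwise, and the leading terms are equal. This proves the first case of (9).

In the second case, the same inequality shows that $\bar f_\lambda$ is divisible by $t_0^mt_1^{\lambda_1-\lambda_2}t_2^{\lambda_3}$. It also shows that $\bar f_\lambda$ is homogeneous of degree $m$ in $t_0$ and of degree $\lambda_2$ in $(t_1,t_2)$. Every polynomial in $t_0$, $s$, $t_0t_2$ of this bidegree is divisible by $s^{\lambda_2-m}$. So $\bar g$ divides $\bar f_\lambda$, and the two are equal. This proves (9).

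It remains to compare coefficients in
$$\bar h_n=\sum_\lambda[\mathrm{St}_k:S_\lambda]\,\bar f_\lambda .$$
Fix the bidegree $(m,\lambda_2)$.

If $m\ge\lambda_2$, the relevant $\bar f_\lambda$ are distinct monomials. By (1), Lemma 3.1 and (3), the coefficient of $\bar f_\lambda$ is $\binom{\lambda_1}{m}\binom{\lambda_2}{\lambda_3}$.

If $m<\lambda_2$, put $y=x^2$ and use
$$\sum_i\bar h_ix^i=\sum_{m\ge0}(t_0x)^m\frac{(1-t_2y)^m}{(1-sy)^{m+1}},\qquad s(1-t_2y)=t_1+t_2(1-sy).$$
The component of $\bar h_n$ of bidegree $(m,\lambda_2)$ is then
$$t_0^m\,s^{\lambda_2-m}\sum_{b=0}^m\binom mb\binom{\lambda_2+m-b}{\lambda_2}t_1^{m-b}t_2^b .$$
By (9), the term indexed by $b$ corresponds to the partition with $\lambda_3=b$ and $\lambda_1=\lambda_2+m-b$. Its multiplicity is $\binom{\lambda_1}{\lambda_2}\binom m{\lambda_3}$. This proves Theorem C. ∎

## References

[AR] P. Achar and S. Riche, *Modular perverse sheaves on flag varieties I: tilting and parity sheaves*, Ann. Sci. Éc. Norm. Supér. 49 (2016).

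[BBM] A. Beilinson, R. Bezrukavnikov and I. Mirković, *Tilting exercises*, Mosc. Math. J. 4 (2004).

[BFO] R. Bezrukavnikov, M. Finkelberg and V. Ostrik, *Character D-modules via Drinfeld center of Harish-Chandra bimodules*, Invent. Math. 188 (2012).

[BR1] C. Bonnafé and R. Rouquier, *Catégories dérivées et variétés de Deligne–Lusztig*, Publ. Math. IHÉS 97 (2003).

[BR2] C. Bonnafé and R. Rouquier, *Affineness of Deligne–Lusztig varieties for minimal length elements*, J. Algebra 320 (2008).

[CY] T.-H. Chen and A. Yom Din, *A formula for the geometric Jacquet functor and its character sheaf analogue*, Geom. Funct. Anal. 27 (2017).

[DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).

[DM1] O. Dudas and G. Malle, *Decomposition matrices for low-rank unitary groups*, Proc. London Math. Soc. 110 (2015); arXiv:1310.7379.

[DM2] O. Dudas and G. Malle, *Projective modules in the intersection cohomology of Deligne–Lusztig varieties*, C. R. Math. 352 (2014).

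[E1] A. Eteve, *Tilting representations of finite groups of Lie type*, arXiv:2412.13326.

[E2] A. Eteve, *Generic unipotent representations of finite reductive groups*, arXiv:2611.16014.

[G1] M. Geck, *On the decomposition numbers of the finite unitary groups in non-defining characteristic*, Math. Z. 207 (1991).

[G2] M. Geck, *On the modular composition factors of the Steinberg representation*, J. Algebra 475 (2017); arXiv:1504.04157.

[GKP] M. Geck, S. Kim and G. Pfeiffer, *Minimal length elements in twisted conjugacy classes of finite Coxeter groups*, J. Algebra 229 (2000).

[H1] X. He, *Minimal length elements in some double cosets of Coxeter groups*, Adv. Math. 215 (2007).

[H2] X. He, *On the affineness of Deligne–Lusztig varieties*, J. Algebra 320 (2008).

[L] G. Lusztig, *Parabolic character sheaves I*, Mosc. Math. J. 4 (2004).

[LS] G. Lusztig and B. Srinivasan, *The characters of the finite unitary groups*, J. Algebra 49 (1977).

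[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[OW] T. Okuyama and K. Waki, *Decomposition numbers of $\mathrm{SU}(3,q^2)$*, J. Algebra 255 (2002).

[Z] X. Zhu, *Tame categorical local Langlands correspondence*, preprint, 2025.
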